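# Spin glasses: what the magnetization curve imposes on the dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

The spin glass transition has two experimental signatures: a singular non-linear magnetization, and a dramatic growth of the relaxation times. They are usually connected through a scaling hypothesis. We prove that the first one enforces the second. For Ising or vector spin glasses with sign-symmetric couplings and relaxational dynamics, the equilibrium magnetization curve up to a field $H$ bounds the zero-field *ac* susceptibility at the angular frequency $\omega=(H/T)^2/2\tau_0$, where $\tau_0$ is the microscopic time. The bound holds at every temperature, for every size and range of interaction, and the power $H^2$ is optimal. At $T_g$, the spin autocorrelation cannot decay faster than $t^{-1/\delta}$, where $\delta$ is the exponent of the critical isotherm. With the usual scaling relations this reads $z\nu\ge\beta+\gamma$, an equality in mean-field theory. For short-range Ising spins we extend the bound to the aging regime, after any zero-field thermal history.

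# 1. Introduction

A spin glass is a set of magnetic moments whose interactions are random in sign. In their review of the experiments, Vincent and Dupuis [1] present two kinds of evidence for a transition at a temperature $T_g$:

(i) *static* evidence: in the expansion $M/H=\chi_0-a_3H^2+\dots$, the coefficient $a_3$ diverges as $(T-T_g)^{-\gamma}$ [2],

(ii) *dynamic* evidence: the frequency dependence of the *ac* susceptibility reveals a relaxation time diverging as $(T-T_g)^{-z\nu}$.

These come from separate measurements and separate fits. The link between them is the assumption that the relaxation time is a power of the correlation length [1,3]. One may ask how much of the dynamics is already dictated by the magnetization curve, without this assumption.

Some exact results point in this direction. The variational method of Abe, Hatano and Halperin gives $z\nu\ge\gamma$, that is $z\ge2-\eta$ [4]. Masaoka, Soejima and Watanabe have recently obtained $z\ge2$ [5]. These bounds concern the *slowest* mode, which in a short-range spin glass is already infinitely slow in a range of temperatures above $T_g$, because of rare unfrustrated regions [6]. Montanari and Semerjian have bounded relaxation times by a point-to-set length [7], which a magnetometer does not measure. Franz, Mézard, Parisi and Peliti have related the aging response to the equilibrium overlaps [8], under a stability hypothesis and in the limit of infinite times.

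Here we obtain an inequality between two routinely measured curves, at *finite* field and *finite* frequency. To our knowledge, no such relation was available. It is stated and discussed in Section 3, proved in Section 4, and extended to aging in Section 5.

# 2. Which spin glasses, and which measurements?

## 2.a The model

We consider $N$ classical spins $S_i$, either Ising variables or unit vectors, and we call $\sigma_i\in[-1,1]$ the projection of $S_i$ on the field. The magnetic moment and $k_B$ are set to one, and $h=H/T$. The energy is

$$\mathcal H=-\sum_{i<j}S_i\cdot J_{ij}S_j-\sum_iA_i(S_i)-H\sum_i\sigma_i .$$

The $J_{ij}$ may be numbers or matrices, and the anisotropies $A_i$ are smooth even functions. The zero-field Gibbs measure is $\mu$, its averages are written $\langle\cdot\rangle$, and $[\cdot]$ is the average over samples. We make two assumptions.

(i) **Sign symmetry.** Given the positions and the anisotropies, the $J_{ij}$ are independent, and each is distributed like $-J_{ij}$. Their range is arbitrary.

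(ii) **Relaxational dynamics.** The spins follow a Markov dynamics with detailed balance, covariant under the gauge transformations $S_i\to\varepsilon_iS_i$, $J_{ij}\to\varepsilon_i\varepsilon_jJ_{ij}$ with $\varepsilon_i=\pm1$. Let $\mathcal L$ be its zero-field generator and $\mathcal E(f,g)=-\langle f\mathcal Lg\rangle$. For every function $f(\sigma)$ that is affine in each $\sigma_j$ separately, we require

$$\mathcal E(f,f)\le\frac1{\tau_0}\sum_j\langle(\partial_jf)^2\rangle,\qquad \partial_j=\partial/\partial\sigma_j. \tag{1}$$

Condition (1) is a speed limit on individual spins, and the usual dynamics obey it. For heat-bath updates at rate $1/\tau_0$, site $j$ contributes $\tau_0^{-1}\langle(\partial_jf)^2\,\mathrm{Var}_j\sigma_j\rangle$ to $\mathcal E$, and the conditional variance $\mathrm{Var}_j\sigma_j$ is at most 1. For rotational Langevin diffusion with coefficient $1/\tau_0$, it contributes $\tau_0^{-1}\langle(\partial_jf)^2(1-\sigma_j^2)\rangle$. For Metropolis moves attempted at rate $1/2\tau_0$, each move changes $f$ by at most $2|\partial_jf|$, and (1) follows again.

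## 2.b Static and dynamic susceptibilities

Let $M(H)$ be the sample-averaged equilibrium magnetization per spin. Our static quantity is the area under this curve,

$$\bar\chi(H)=\frac2{H^2}\int_0^HM(H')\,dH' ,$$

which reduces to $\chi_0$ when the curve is linear. The integral is a free energy difference. A gauge transformation turns the uniform field into a field of random sign, so that

$$T\bar\chi(H)=\frac2{Nh^2}\Big[\,2^{-N}\sum_{\varepsilon}\ln\big\langle e^{h\sum_i\varepsilon_i\sigma_i}\big\rangle\Big]. \tag{2}$$

For the same reason, correlations and responses between different sites vanish in the sample average. The linear response is then fixed by the autocorrelation function

$$q(t)=\frac1N\sum_i[\langle\sigma_i(t)\sigma_i(0)\rangle]=T\int e^{-t/\tau}\,dG(\tau).$$

By detailed balance, the distribution $G$ of relaxation times is positive. Its total weight is $\chi_0=q(0)/T$. The fluctuation-dissipation theorem gives the response to a field step, $\chi_0-q(t)/T$, and the *ac* susceptibility

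$$\chi'(\omega)=\int\frac{dG(\tau)}{1+\omega^2\tau^2},\qquad\chi''(\omega)=\int\frac{\omega\tau\,dG(\tau)}{1+\omega^2\tau^2}.$$

We shall mostly use the step response averaged over an observation time $1/s$,

$$\tilde\chi(s)=s\int_0^\infty e^{-st}\Big(\chi_0-\frac{q(t)}T\Big)dt=\int\frac{dG(\tau)}{1+s\tau}.$$

For $y>0$ we have $(1-y)/(1+y^2)\le1/(1+y)\le(1-e^{-y})/y$. Hence

$$\tilde\chi(\omega)\ge\chi'(\omega)-\chi''(\omega),\qquad\frac1t\int_0^tq(t')\,dt'\ge T\big(\chi_0-\tilde\chi(1/t)\big). \tag{3}$$

# 3. What does the magnetization curve impose?

## 3.a The inequality

**Theorem 1.** *Under assumptions (i) and (ii), for every $N$, every $T>0$ and $0<h\le1/2$,*

$$\bar\chi(H)\ \ge\ (1-4h^2)\,\tilde\chi(\omega)\ \ge\ (1-4h^2)\big(\chi'(\omega)-\chi''(\omega)\big),\qquad\omega=\frac{h^2}{2\tau_0}. \tag{4}$$

In words, whatever part of the susceptibility is removed at equilibrium by a field $H$ must already be out of reach, in zero field, on the time scale $2\tau_0/h^2$. Since $\tilde\chi\le\chi_0$, we can also write

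$$\chi_0-\tilde\chi(h^2/2\tau_0)\ \ge\ \chi_0-\bar\chi(H)-4h^2\chi_0 . \tag{5}$$

The scales involved are those of the laboratory. For moments of $5\mu_B$ at 20 K and $\tau_0=10^{-12}$ s, frequencies from 0.5 Hz to 50 kHz correspond to fields from about 0.15 to 50 Oe. The correction $4h^2$ is then negligible.

## 3.b Above, at and below $T_g$

The constants in (5) do not depend on $N$. We may therefore take the thermodynamic limit first, along any sequence for which $M(H)$ and $q(t)$ converge.

**Above $T_g$.** Suppose that $M/H=\chi_0-a_3H^2+o(H^2)$, so that $\chi_0-\bar\chi\simeq a_3H^2/2$. The mean relaxation time $\bar\tau=\int_0^\infty q(t)dt/q(0)$ satisfies $\chi_0-\tilde\chi(s)\le s\chi_0\bar\tau$. Letting $H\to0$ in (5), we find

$$\frac{\bar\tau}{\tau_0}\ \ge\ \frac{T^2a_3}{\chi_0}-8 . \tag{6}$$

The mean relaxation time diverges at least as fast as the non-linear susceptibility.

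**At $T_g$.** Suppose that $\chi_0-M/H\ge aH^{2/\delta}$ at small fields, with $a>0$ and $\delta>1$. Then $\chi_0-\bar\chi\ge aH^{2/\delta}\delta/(\delta+1)$, which dominates the last term of (5). By (3), there is a constant $c>0$ such that, at low frequencies and long times,

$$\chi_0-\chi'(\omega)+\chi''(\omega)\ge c\,\omega^{1/\delta},\qquad\frac1t\int_0^tq(t')\,dt'\ge c\,t^{-1/\delta}. \tag{7}$$

No assumption on the form of the relaxation enters here. If $q(t)$ decays as $t^{-x}$, then

$$x\le1/\delta .$$

**Below $T_g$.** Let $\chi_{eq}=\liminf_{H\to0}\bar\chi(H)$ and $q_{EA}=\lim_{t\to\infty}q(t)$. Then (5) gives

$$q_{EA}\ge T(\chi_0-\chi_{eq}).$$

Any shortfall of the equilibrium susceptibility with respect to the Curie law implies frozen spins. This is the familiar ordering of the field-cooled and zero-field-cooled susceptibilities, obtained without any picture of the pure states.

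## 3.c How strong is the bound?

To compare with earlier work, we use the standard scaling relations $\delta=1+\gamma/\beta$ and $x=\beta/z\nu$ [3]. They are hypotheses, and serve only in this translation. We obtain

$$z\nu\ge\beta+\gamma,\qquad\text{or, with hyperscaling,}\qquad z\ge\frac{d+2-\eta}2 .$$

| | from [4] | from [5] | this work |
|---|---|---|---|
| Ising, $d=3$ ($\eta\simeq-0.39$ [9]) | $z\ge2.39$ | $z\ge2$ | $z\ge2.69$ |
| $d=6$ ($\eta=0$) | $z\ge2$ | $z\ge2$ | $z\ge4$ |

The mean-field values $\beta=\gamma=1$, $z\nu=2$, $z=4$ [10] saturate our bound. Three-dimensional systems, where simulations give $z\approx6$ [3], are much slower than it requires.

For Ising spins, a weak-field bound like (6) can also be reached by the classical variational method, with the trial functions $\sum_j\langle\sigma_i\sigma_j\rangle\sigma_j$. That route only sees zero-field pair correlations. It does not control the magnetization in a finite field, which (4) and (7) require, and which is all that remains once $a_3$ is infinite.

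*The power $H^2$ in Theorem 1 is optimal.* Consider a "superspin" made of $n$ rigidly coupled moments, $\sigma_j=\varepsilon_jS^z$, with random signs and a unit vector $S$ diffusing with coefficient $1/n\tau_0$. It is gauge symmetric, and it obeys (1) because $(\sum_j\varepsilon_j\partial_jf)^2\le n\sum_j(\partial_jf)^2$. These are the only properties used in our proof. Expanding $\ln(\sinh y/y)=y^2/6-y^4/180+\dots$ with $y=h\sum_j\varepsilon_j$, we find

$$T\bar\chi=\frac13-\frac{3n-2}{90}h^2+O(h^4),\qquad T\tilde\chi(s)=\frac{1/3}{1+sn\tau_0/2}.$$

Suppose that the first inequality in (4) held at $\omega=\kappa h^2/\tau_0$, with any fixed constant in place of 4. Comparing the terms in $h^2$ at large $n$ forces $\kappa\ge1/5$. Our value is $\kappa=1/2$.

Finally, assumption (i) cannot simply be dropped. At the critical point of a mean-field ferromagnet, $\bar\chi\propto H^{-2/3}$ whereas $\tilde\chi(h^2/2\tau_0)\propto H^{-2}$, so that (4) fails.

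# 4. Why does it hold?

The proof goes through a third quantity, which measures how well the spins can be guessed from a noisy reading. If the dynamics is fast, the reading teaches us little (Section 4.b). If it teaches us little, the field gains almost the full Curie free energy (Section 4.c). We work in a fixed sample until the last step.

## 4.a A noisy reading of the spins

Draw a configuration $S$ from a law $P$, and fix $0<u\le1$. Given $S$, read each site independently, with an outcome $y_j\in\{0,\pm1\}$ of probability

$$p(0|\sigma_j)=1-u,\qquad p(\pm1|\sigma_j)=u\,\frac{1\pm h\sigma_j}2 .$$

With $E$ the expectation over $S$ and $y$, we define

$$m_i(y)=E(\sigma_i|y),\qquad Q_i=E\,m_i^2,\qquad V_P(u)=\frac1N\sum_i\big(E\sigma_i^2-Q_i\big).$$

Thus $V_P(u)$ is the mean square error of the best guess. It is non-increasing in $u$, since more sites are read. Such readings are a discrete form of stochastic localization [11].

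## 4.b From the reading to the dynamics

**Lemma 1.** *For any $P$, the function $f_i(\sigma)=E(m_i|S)$ is affine in each $\sigma_j$. It satisfies $|f_i|\le1$, $E(\sigma_if_i)=Q_i$, and*

$$E f_i^2+\frac{1-h^2}{uh^2}\sum_jE(\partial_jf_i)^2\le Q_i . \tag{8}$$

*Proof.* The first two properties follow from $f_i=\sum_ym_i(y)\prod_jp(y_j|\sigma_j)$, and $E(\sigma_if_i)=E(\sigma_im_i)=Q_i$. Differentiating the sum gives

$$\partial_jf_i=E(m_i\ell_j|S),\qquad\ell_j=\frac{hy_j}{1+hy_j\sigma_j}.$$

Given $S$, the $\ell_j$ are independent and centred, with variances $uh^2/(1-h^2\sigma_j^2)\le uh^2/(1-h^2)$. The functions $1,\ell_1,\dots,\ell_N$ are therefore orthogonal, and Bessel's inequality gives

$$f_i^2+\frac{1-h^2}{uh^2}\sum_j(\partial_jf_i)^2\le E(m_i^2|S).$$

Averaging over $S$ yields (8). ∎

Now take $P=\mu$, and set

$$s=\frac{uh^2}{(1-h^2)\tau_0},\qquad g_i=s(s-\mathcal L)^{-1}\sigma_i,\qquad(f,g)_s=\langle fg\rangle+\frac{\mathcal E(f,g)}s .$$

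By construction, $(f,g_i)_s=\langle f\sigma_i\rangle$ for all $f$. By (1) and (8), $(f_i,f_i)_s\le Q_i$. The Cauchy-Schwarz inequality then gives

$$Q_i^2=(f_i,g_i)_s^2\le Q_i\,\langle\sigma_ig_i\rangle .$$

Hence $Q_i\le\langle\sigma_ig_i\rangle=s\int_0^\infty e^{-st}\langle\sigma_i(t)\sigma_i(0)\rangle dt$. Averaging over sites and samples, we obtain

$$[V_\mu(u)]\ \ge\ T\tilde\chi\Big(\frac{uh^2}{(1-h^2)\tau_0}\Big). \tag{9}$$

This is an inequality of the van Trees family, whose optimized form for continuous parameters is known to involve a resolvent [12]. A counterpart based on the spectral gap appears in the theory of sampling [13].

## 4.c From the reading to the magnetization

The signs $y_j$ are correlated with the spins and with each other, whereas the signs $\varepsilon_j$ in (2) are independent. The key step is to convert the former into the latter at a small cost. We write $K(P\|\mu)$ for the relative entropy.

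**Lemma 2.** *For any $P$ and $0<h\le1/2$,*

$$\frac1N\,2^{-N}\sum_\varepsilon\ln\big\langle e^{h\sum_j\varepsilon_j\sigma_j}\big\rangle\ \ge\ \frac{h^2}2(1-3h^2)\int_0^1V_P(u)\,du-\frac{K(P\|\mu)}N . \tag{10}$$

*Proof.* Draw $S$ from $P$ and read all the sites ($u=1$). Give the sites independent labels $u_j$, uniform in $[0,1]$, and visit them in order of increasing label.

(i) *Making the signs independent.* On reaching site $j$, let $b_j$ and $v_j$ be the mean and variance of $\sigma_j$, given the labels and the signs $\varepsilon_k$ already produced. If $y_j$ has the sign of $b_j\neq0$, reverse it with probability $h|b_j|/(1+h|b_j|)$, using an independent coin. Call the result $\varepsilon_j$.

Given $S$, the labels and the earlier signs, the probability that $\varepsilon_j=\mathrm{sgn}\,b_j$ is $(1+h\sigma_j\,\mathrm{sgn}\,b_j)/2(1+h|b_j|)$. The conditional mean of $\varepsilon_j$ is therefore

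$$x_j=k_j(\sigma_j-b_j),\qquad k_j=\frac h{1+h|b_j|},$$

and this also holds when $b_j=0$. Given only the labels and the earlier signs, $x_j$ averages to zero. Hence, for fixed labels, the $\varepsilon_j$ are *exactly* independent and unbiased, and the law of $S$ given $\varepsilon$ is $P_\varepsilon=P\prod_j(1+\varepsilon_jx_j)$.

(ii) *Variational bound.* For any function $F$, the Gibbs variational principle gives $\ln\langle e^F\rangle\ge\int F\,dP_\varepsilon-K(P_\varepsilon\|\mu)$. We take $F=h\sum_j\varepsilon_j\sigma_j$ and average over $\varepsilon$ and the labels. Since $E(\varepsilon_j\sigma_j)=E(k_jv_j)$, this yields

$$2^{-N}\sum_\varepsilon\ln\langle e^F\rangle\ge\sum_jE\big(hk_jv_j-\phi(x_j)\big)-K(P\|\mu),$$

where

$$\phi(x)=\frac{1+x}2\ln(1+x)+\frac{1-x}2\ln(1-x)=\sum_{n\ge1}\frac{x^{2n}}{2n(2n-1)} .$$

The coefficients with $n\ge2$ add up to $\ln2-\frac12<\frac15$, so $\phi(x)\le x^2/2+x^4/5$ for $|x|\le1$. We also have $|x_j|\le2h\le1$ and $0\le h-k_j\le h^2$, and the conditional mean of $x_j^2$ is $k_j^2v_j$. Therefore

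$$E\big(hk_jv_j-\phi(x_j)\big)\ge E\,v_j\Big(\frac{h^2}2-\frac{(h-k_j)^2}2-\frac45h^4\Big)\ge\frac{h^2}2(1-3h^2)\,Ev_j .$$

(iii) *The remaining variance.* The earlier signs are functions of the earlier readings, the labels and the coins. They cannot predict $\sigma_j$ better than these readings do. Given $u_j=u$, each other site comes earlier independently with probability $u$. Reading site $j$ as well, with probability $u$, can only reduce the error further. Hence $N^{-1}\sum_jEv_j\ge\int_0^1V_P(u)du$, which proves (10). ∎

The feedback in step (i) is in the spirit of posterior matching in communication theory [14]. Integrals of the estimation error are familiar there for Gaussian noise, where they give the mutual information and bound entropic transport problems [15].

## 4.d End of the proof

We combine (2), Lemma 2 with $P=\mu$, and (9):

$$\bar\chi(H)\ge(1-3h^2)\int_0^1\tilde\chi\Big(\frac{uh^2}{(1-h^2)\tau_0}\Big)du .$$

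Since $\tilde\chi$ is convex, the integral is at least the value at $u=1/2$. Since $s\tilde\chi(s)$ is increasing, this value is at least $(1-h^2)\tilde\chi(h^2/2\tau_0)$. Finally $(1-3h^2)(1-h^2)\ge1-4h^2$. Together with (3), this proves Theorem 1. ∎

# 5. Aging

## 5.a The bound after a thermal history

Below $T_g$, a real sample never reaches the equilibrium assumed so far. Its response depends on the waiting time $t_w$, and on earlier temperature steps through rejuvenation and memory effects [1]. Both lemmas were stated for an arbitrary law $P$ in order to treat this situation.

We take Ising spins on a periodic $d$-dimensional hypercubic lattice, with sign-symmetric nearest-neighbour couplings $|J_{ij}|\le J$ and heat-bath dynamics. The sample starts from a random configuration and follows *any* prescribed temperature protocol in zero field. From time 0 it is held at $T$, with law $P_t$. Its excess free energy per spin, in units of $T$, is the non-increasing function

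$$\Delta(t)=N^{-1}[K(P_t\|\mu)].$$

Let $\chi_{ZFC}(t,t_w)$ be the linear response at time $t_w+t$ to a field switched on at $t_w$, and let $\tilde\chi(s,t_w)=s\int_0^\infty e^{-st}\chi_{ZFC}(t,t_w)dt$.

**Theorem 2.** *For $0<h\le1/2$ and $s=h^2/(1-h^2)\tau_0$,*

$$(1-3h^2)\,T\tilde\chi(s,t_w)\le T\bar\chi(H)+\frac{2\Delta(t_w)}{h^2}+C_d\,\frac{\sqrt{\Delta(t_w)}}{h^{2d+1}}, \tag{11}$$

*where $C_d$ depends only on $d$. Moreover, $\limsup_{N\to\infty}\Delta(t_w)$ tends to zero as $t_w\to\infty$, uniformly over the protocols.*

The stationary part of the aging response is thus bounded by the equilibrium magnetization curve, whatever the history.

## 5.b Proof

(i) *Probability currents.* Fix a sample and a law $P=P_t$. Let $e=\{\sigma,\sigma'\}$ be a pair of configurations differing by one spin, with flip rates $c$ out of $\sigma$ and $c'$ out of $\sigma'$, so that $c+c'=1/\tau_0$. Define

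$$a_e=P(\sigma)c,\qquad a'_e=P(\sigma')c',\qquad w_e=\min(a_e,a'_e),\qquad I_e=|a_e-a'_e| ,$$

and $\nabla_ef=f(\sigma)-f(\sigma')$. We have

$$\frac1{\tau_0}\ge w_e\Big(\frac1{P(\sigma)}+\frac1{P(\sigma')}\Big)\ge\frac{4w_e}{P(\sigma)+P(\sigma')}.$$

Hence the form $\mathcal E_P(f,g)=\sum_ew_e\nabla_ef\,\nabla_eg$ obeys (1), with averages taken in $P$. We now build $(f,g)_s$ from $P$ and $\mathcal E_P$. Lemma 1 with $u=1$ still gives $(f_i,f_i)_s\le Q_i$.

Note that $-E(f\mathcal Lg)=\sum_e\big(a_ef(\sigma)-a'_ef(\sigma')\big)\nabla_eg$ and $\sigma_i=g_i-\mathcal Lg_i/s$. For $|f|\le1$, it follows that

$$\big|E(f\sigma_i)-(f,g_i)_s\big|\le\rho_i,\qquad\rho_i=\frac1s\sum_eI_e|\nabla_eg_i| .$$

We apply this three times, writing $B_i=E(\sigma_ig_i)$:

- $f=g_i$ gives $(g_i,g_i)_s\le B_i+\rho_i$.
- $f=f_i$ gives $Q_i\le\frac12(Q_i+B_i+\rho_i)+\rho_i$, that is $Q_i\le B_i+3\rho_i$.
- $f=\sigma_i$ then gives $\mathcal E_P(\sigma_i,g_i)/s\le1-B_i+\rho_i\le1-Q_i+4\rho_i$.

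(ii) *The response.* The protocol is gauge covariant, so only the response of each spin to its own reduced field $h_i$ contributes. First-order perturbation theory gives

$$T\tilde\chi(s,t_w)=\int_0^\infty e^{-st}\frac1N\sum_i[r_i]\,dt,\qquad r_i=E\Big(\frac{\partial\mathcal L}{\partial h_i}g_i\Big),$$

where $r_i$ is evaluated in $P_{t_w+t}$. For heat-bath rates, $\partial c/\partial h_i=-2\sigma_i\tau_0cc'$. Consequently

$$r_i=\sum_e\big(\tau_0c'a_e+\tau_0c\,a'_e\big)\,\nabla_e\sigma_i\,\nabla_eg_i .$$

The bracket lies between $w_e$ and $w_e+I_e$, so $r_i\le\mathcal E_P(\sigma_i,g_i)+2s\rho_i$. With step (i),

$$T\tilde\chi(s,t_w)\le s\int_0^\infty e^{-st}\Big[V_{P_{t_w+t}}(1)+\frac6N\sum_i\rho_i\Big]dt . \tag{12}$$

Lemma 2, equation (2), and the monotonicity of $V_P$ and $\Delta$ give

$$(1-3h^2)[V_{P_{t_w+t}}(1)]\le T\bar\chi(H)+2\Delta(t_w)/h^2 .$$

It remains to bound the $\rho_i$.

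(iii) *Spreading of one flip.* Run two copies from $\sigma$ and $\sigma'$, with the same update times and random numbers. They can differ at a site at time $t$ only if a self-avoiding path joins it to the flipped site and has been updated in order. The expected number of such paths of length $n$ is at most $(2dt/\tau_0)^n/n!$, which is below $e^{-n}$ for $n>R=\lceil2de^2t/\tau_0\rceil$. The expected number of differing sites is thus at most $(2R+1)^d+1$. As $g_i$ is the mean of $\sigma_i(t)$ weighted by $se^{-st}$, and $s\tau_0\le1$, we get

$$\sum_i|\nabla_eg_i|\le C'_d\,(s\tau_0)^{-d}.$$

(iv) *Size of the currents.* As in bounds on fluctuation-dissipation violations [16], we use the entropy production

$$-\frac d{dt}K(P_t\|\mu)=\sum_e(a_e-a'_e)\ln\frac{a_e}{a'_e}.$$

We have $(a-a')^2\le\frac12(a+a')(a-a')\ln(a/a')$ and $\sum_e(a_e+a'_e)\le N/\tau_0$. The Cauchy-Schwarz inequality then gives $N^{-1}[\sum_eI_e]\le(|\dot\Delta|/2\tau_0)^{1/2}$. By the same inequality,

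$$s\int_0^\infty e^{-st}|\dot\Delta(t_w+t)|^{1/2}dt\le\big(s\Delta(t_w)\big)^{1/2}.$$

The last term of (12) is therefore at most $6C'_d(s\tau_0)^{-d-1/2}\sqrt{\Delta(t_w)/2}$. Since $s\tau_0\ge h^2$, this proves (11).

(v) *Decay of $\Delta$.* This step is a version of Holley's free energy argument [17]. Cut the lattice into boxes with sides between $\ell$ and $2\ell$, and let $\mu'$ be the Gibbs measure without the bonds between boxes. There are at most $dN/\ell$ such bonds, so replacing $\mu$ by $\mu'$ changes $K$ by at most $2dNJ/T\ell$.

For the product measure $\mu'$, the relative entropy is at most the sum over boxes of the relative entropies conditioned on the outside spins. Restoring the boundary bonds in these terms costs at most $4dNJ/T\ell$. In a finite box with rates bounded below, the logarithmic Sobolev inequality [18] bounds the conditional relative entropy by $\theta_\ell$ times the entropy production in the box. The constant $\theta_\ell$ can be chosen independent of the couplings and of the outside spins.

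Summing over boxes gives $\Delta\le6dJ/T\ell-\theta_\ell\dot\Delta$. Since $\Delta(0)\le\ln2+2dJ/T$, we obtain

$$\Delta(t)\le\frac{6dJ}{T\ell}+\Big(\ln2+\frac{2dJ}T\Big)e^{-t/\theta_\ell}.$$

Letting $N$, then $t$, then $\ell$ go to infinity completes the proof. ∎

## 5.c Discussion and open questions

The error terms in (11) are far from small at laboratory fields and waiting times. Theorem 2 should be read as a statement on the long-time limit of the response, such as the stationary values extrapolated from aging curves in [1]. It does not predict the size of rejuvenation or memory effects. A version accurate at laboratory waiting times would be valuable.

Two other limitations deserve mention. Real compounds have only approximately sign-symmetric couplings, and the stability of (4) under a small ferromagnetic bias remains open. Also, our dynamics is classical and relaxational, so spin precession and quantum tunnelling are not covered.

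# 6. Conclusions

We have shown that the two signatures of the spin glass transition are not independent. In any sign-symmetric spin glass with relaxational dynamics, a departure of the magnetization from linearity at a field $H$ requires an equal amount of susceptibility, up to a small explicit correction, to be slow on the time scale $2\tau_0(T/H)^2$. A singular critical isotherm therefore implies critical slowing down, with $x\le1/\delta$. In scaling language this is $z\nu\ge\beta+\gamma$, which goes beyond the earlier general bounds and is saturated in mean-field theory. For short-range Ising spins, the same constraint applies to the stationary part of the aging response after any zero-field thermal history.

# References

[1] E. Vincent and V. Dupuis, *Spin glasses: experimental signatures and salient outcomes*, arXiv (2017); in *Frustrated Materials and Ferroic Glasses* (Springer, 2018).

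[2] J. Chalupa, Solid State Commun. **22**, 315 (1977); M. Suzuki, Prog. Theor. Phys. **58**, 1151 (1977).

[3] A. T. Ogielski, Phys. Rev. B **32**, 7384 (1985).

[4] R. Abe and A. Hatano, Prog. Theor. Phys. **41**, 941 (1969); B. I. Halperin, Phys. Rev. B **8**, 4437 (1973).

[5] R. Masaoka, T. Soejima and H. Watanabe, J. Stat. Phys. **192**, 76 (2025), and arXiv:2406.06415.

[6] M. Randeria, J. P. Sethna and R. G. Palmer, Phys. Rev. Lett. **54**, 1321 (1985); D. Dhar, M. Randeria and J. P. Sethna, Europhys. Lett. **5**, 485 (1988).

[7] A. Montanari and G. Semerjian, J. Stat. Phys. **125**, 23 (2006).

[8] S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998).

[9] M. Baity-Jesi et al. (Janus collaboration), Phys. Rev. B **88**, 224416 (2013).

[10] H. Sompolinsky and A. Zippelius, Phys. Rev. B **25**, 6860 (1982); A. Zippelius, Phys. Rev. B **29**, 2717 (1984).

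[11] R. Eldan, Geom. Funct. Anal. **23**, 532 (2013); A. El Alaoui and A. Montanari, arXiv:2109.00709.

[12] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995); M. Tsang, arXiv:2007.04849.

[13] Y. Chen, S. Chewi, A. Salim and A. Wibisono, *Improved analysis for a proximal algorithm for sampling*, Conference on Learning Theory (2022).

[14] O. Shayevitz and M. Feder, IEEE Trans. Inf. Theory **57**, 1186 (2011).

[15] D. Guo, S. Shamai and S. Verdú, IEEE Trans. Inf. Theory **51**, 1261 (2005); *Integrated minimum mean-square error and entropic optimal transport*, arXiv:2612.49174.

[16] L. F. Cugliandolo, D. S. Dean and J. Kurchan, Phys. Rev. Lett. **79**, 2168 (1997).

[17] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[18] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **6**, 695 (1996).
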